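# Counting Snakes and Ladders

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a spin-$S$ ladder with $n_l$ legs, rung coupling $J'$ and leg couplings $J(1\pm\gamma)$ staggered in both directions, the sigma model predicts $2Sn_l$ critical curves. We construct an exact angle $\theta_L$ from the ground state of the ladder, for every $S$ and every even length $L\ge4$. Its level sets $\theta_L=(2k-1)\pi$ contain $2Sn_l$ curves that never touch for $J'>0$, and on each curve a triplet has energy $O(1/L)$. The main step is a proof that the Lee–Yang zeros of the ground state are simple whenever the lattice is connected. For even $n_l$, the infinite ladder has a connected critical set running from decoupled chains to the honeycomb limit. We do not prove that the curves stay apart as $L\to\infty$.

---

Much of what is believed about antiferromagnetic chains and ladders rests on one angle. Haldane [1] mapped the spin-$S$ Heisenberg chain to the $O(3)$ sigma model with $\theta=2\pi S$, a model that is massless at odd multiples of $\pi$. When the bonds alternate as $J(1\pm\gamma)$ the angle becomes $2\pi S(1+\gamma)$, which led Affleck and Haldane [2] to expect $2S$ transitions.

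Martín-Delgado, Shankar and Sierra [3] extended the mapping to the staggered ladder

$$H=\sum_{a=1}^{n_l}\sum_{n=1}^{L}J\left[1+(-1)^{n+a+1}\gamma\right]{\bf S}_{n,a}\cdot{\bf S}_{n+1,a}+J'\sum_{a=1}^{n_l-1}\sum_{n=1}^{L}{\bf S}_{n,a}\cdot{\bf S}_{n,a+1}.\tag{1}$$

They found

$$\theta_{\rm cl}=2\pi Sn_l(1+\gamma f),\qquad f=\frac1{n_l^2}\Bigg[\delta_{n_l,\rm odd}+2\sum_{\substack{m<n_l\\ m\ \rm odd}}\frac{1}{\sin^2\frac{\pi m}{2n_l}\left(1+\frac{J'}{J}\cos^2\frac{\pi m}{2n_l}\right)}\Bigg],\tag{2}$$

and hence $2Sn_l$ critical curves in the $(\gamma,J'/J)$ plane. The derivation needs large $S$ and breaks down as $J'\to0$, so they proposed it only as a guide to the topology of the phase diagram.

Numerical work and bosonization have since supported this picture for small $S$ and $n_l$ [4]. Nakamura and Todo [5] observed numerically that the expectation of the Lieb–Schultz–Mattis twist [6] changes sign at the successive transitions of a chain, and the same test has been applied to ladders [7].

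On the rigorous side, Tasaki and Ogata [8] constructed $Z_2$ indices, and the gap of the spin-1 chain is now a theorem [9]. A $Z_2$ index forces one transition between phases of opposite parity. It cannot count transitions, and it says nothing when the parities agree. Here we obtain the full count on every finite ladder, with no expansion in $1/S$ and no assumption about gaps.

Let $L\ge4$ be even, with periodic legs, and let $|\gamma|\le1$ and $J'\ge0$. Give the site $j=(n,a)$ the sublattice sign $\epsilon_j=(-1)^{n+a}$. Every connected component of the lattice has equally many sites of each sign. The ground state $\Phi$ is therefore a unique singlet [10] and is analytic in the couplings. We write $\langle\cdot\rangle$ for its expectations and $\Delta_L$ for the gap above it.

Place site $j$ at $x_j=n-\epsilon_jd_a/2$, and choose the offsets $d_a$ to minimize

$$W=\sum_{\rm bonds}J_{jk}(x_j-x_k)^2=L\Big[J\sum_a(1-2\gamma d_a+d_a^2)+\frac{J'}4\sum_{a<n_l}(d_a+d_{a+1})^2\Big],$$

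where differences are taken along the bond. The last quadratic form has eigenvectors $\sin[\pi m(a-\frac12)/n_l]$ and eigenvalues $4\cos^2(\pi m/2n_l)$, for $m=1,\dots,n_l$. Expanding in these gives

$$\sum_ad_a=n_l\gamma f,\qquad W=LJn_l(1-\gamma^2f),\tag{3}$$

with the same $f$ as in (2).

Let $m_j=S-\epsilon_jS^z_j$ count the deviations from the Néel state, and put $M=\frac12\sum_jm_j$. When $S^z_{\rm tot}=0$, $M$ is an integer between $0$ and $N=SLn_l$. Define

$$V=\exp\Big(\frac{2\pi i}{L}\sum_j\epsilon_jx_jm_j\Big),\qquad z=e^{i\theta_{\rm cl}/2}\langle V\rangle,\qquad P(u)=\langle(N-M)u^MV\rangle .$$

Up to a phase, $V$ is the twist $\exp(-\frac{2\pi i}{L}\sum_jx_jS^z_j)$. Our exact angle is

$$\theta_L=\theta_{\rm cl}+2\arg P(1),\tag{4}$$

where the argument is continued along $0\le u\le1$ from $P(0)>0$. The following statements hold for every $S$ and every $n_l\ge2$.

*(i) The angle $\theta_L$ is well defined and analytic for $J'>0$, and continuous at the corners $(\gamma,J')=(\pm1,0)$. It is an odd multiple of $\pi$ exactly where $z=0$.*

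*(ii) It equals $\theta_{\rm cl}$ on the line $\gamma=0$ and at the two corners, where its values are $0$ and $4\pi Sn_l$. At fixed $L$ and fixed couplings, $(\theta_L-\theta_{\rm cl})/S\to0$ as $S\to\infty$.*

*(iii) With $B=\frac{4\pi^2}{3}S(S+1)Jn_l(1-\gamma^2f)$,*

$$\Delta_L\sin^2(\theta_L/2)\le B/L.\tag{5}$$

*Where $\theta_L$ is an odd multiple of $\pi$, some triplet has excitation energy at most $B/L$.*

*(iv) For any $T>0$, the rectangle $|\gamma|\le1$, $0\le J'\le T$ contains $2Sn_l$ arcs, with $\theta_L=(2k-1)\pi$ on the $k$-th. They are pairwise disjoint for $J'>0$. Each runs from $J'=0$ to a wall $|\gamma|=1$ or to $J'=T$. For even $n_l$ there is a $T$ such that, for all large $L$, $Sn_l$ of these arcs end on each wall.*

To prove this, we split each spin into $2S$ qubits [11] and couple every qubit of a site to every qubit of its neighbors. The ground state of the enlarged system is unique and has positive amplitudes in the Marshall basis [10]. It is thus symmetric within each site and coincides with $\Phi$.

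Rotate one sublattice by $\pi$, so that the Néel state is $|0\cdots0\rangle$, and let $X,Y,Z$ be the Pauli matrices. Then

$$H={\rm const}-\tfrac12\sum_{\mu\nu}J_{\mu\nu}h_{\mu\nu},\qquad 2h_{\mu\nu}=1+Z_\mu Z_\nu+X_\mu X_\nu-Y_\mu Y_\nu .\tag{6}$$

We use the quantum Lee–Yang theorem [12], in the tensor form recently used to bound gaps in a staggered field [13]. Represent a vector $\xi$ by the polynomial $\sum_\sigma\xi_\sigma\prod_\mu y_\mu^{\sigma_\mu}$. Let $\mathcal L$ consist of the zero vector and of all vectors whose polynomial has no zero when every $|y_\mu|<1$. This set is closed, by Hurwitz's theorem. Asano's contraction lemma gives two facts.

(a) If $\xi,\eta\in\mathcal L$ are nonzero, then $\sum_\sigma\xi_\sigma\eta_\sigma\prod_\mu\zeta_\mu^{\sigma_\mu}\ne0$ whenever every $|\zeta_\mu|<1$.

(b) An operator $K$ acting on some of the qubits maps $\mathcal L$ into itself if its symbol $\sum K_{\sigma\tau}y^\sigma y'^{\tau}$ has no zero in the open unit polydisc.

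Fact (b) applies to ${\rm diag}(1,\zeta)$ for $|\zeta|\le1$, and to $e^{\lambda X}$ and $e^{\lambda Y}$ for real $\lambda$. It also applies to $1+\lambda h_{12}$ for $\lambda\ge0$, whose symbol is

$$(1+y_1y_1')(1+y_2y_2')+\lambda(1+y_1y_2)(1+y_1'y_2').\tag{7}$$

Indeed, a zero of (7) would give a negative cross ratio to the points $y_1,y_2'$ inside the unit circle and $-1/y_1',-1/y_2$ outside it. The two pairs would then interlace on a circle, which is impossible. By the Trotter formula $e^{-\tau H}$ preserves $\mathcal L$. Applying it to the Néel state and letting $\tau\to\infty$ shows that $\Phi\in\mathcal L$.

The new ingredient is the following strict version of these facts. It is a quantum counterpart of the simplicity of the zeros of a connected Ising ferromagnet [14].

*Lemma. Suppose the lattice is connected. Let $\xi\in\mathcal L$ be nonzero, with $S^z_{\rm tot}=0$ and $\langle\Phi|\xi\rangle=0$. Then the numbers $\langle\Phi|Z_\mu|\xi\rangle$ are all nonzero and all have the same phase.*

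We begin with a first-order inequality. Let $\eta\in\mathcal L$ satisfy $\langle\Phi|\eta\rangle=0$ and $\langle\Phi|Z_\nu|\eta\rangle\neq0$. Let $K_\lambda$ be $1+\lambda A$ or $e^{\lambda A}$, and suppose that it preserves $\mathcal L$ for $\lambda\ge0$. We claim that

$${\rm Re}\,\frac{\langle\Phi|A|\eta\rangle}{\langle\Phi|Z_\nu|\eta\rangle}\ge0.\tag{8}$$

Consider $F(t)=\langle\Phi|e^{tZ_\nu}K_\lambda|\eta\rangle$. For small $\lambda$ it is not identically zero. By (a) and Hurwitz's theorem it then has no zero with ${\rm Re}\,t>0$. But the implicit function theorem gives a zero at
$$t=-\lambda\,\frac{\langle\Phi|A|\eta\rangle}{\langle\Phi|Z_\nu|\eta\rangle}+O(\lambda^2),$$
and (8) follows. Taking $A=Z_\mu$ and $A=\pm iZ_\mu$ shows that $\langle\Phi|Z_\mu|\eta\rangle/\langle\Phi|Z_\nu|\eta\rangle$ is real and nonnegative. This is the statement about phases.

Next write $\omega(O)=\langle\Phi|O|\xi\rangle$. We show that if $\omega(Z_\mu)=0$ for one qubit, then $\omega(Z_\nu)=0$ for every neighbor $\nu$. Conservation of $S^z_{\rm tot}$ gives $\omega(X_\mu)=\omega(Y_\mu)=0$. Hence $\omega(g_\mu)=0$ for every $2\times2$ matrix $g$ acting on $\mu$.

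Suppose that $\omega(Z_\nu)\neq0$, so that the linear form $G(g)=\omega(Z_\nu g_\mu)$ is nonzero. Choose $g^0={\rm diag}(1,\zeta)$ with $|\zeta|<1$ and $G(g^0)\ne0$. For all $g$ in a small complex ball around $g^0$, fact (b) applies to $g$, and $G(g)\neq0$. We may therefore use (8) with $\eta=g_\mu\xi$ throughout this ball.

First take $A=h_{\rho\sigma}$ for each bond $\rho\sigma$ in turn. Because $\Phi$ is an eigenvector of $H$,

$$\sum_{\rho\sigma}J_{\rho\sigma}\,\omega(h_{\rho\sigma}g_\mu)={\rm const}\times\omega(g_\mu)=0 .$$

After division by $G(g)$ each term has nonnegative real part, so each real part vanishes. A holomorphic function with zero real part is constant. Thus, for some real $\kappa$,

$$\omega(h_{\mu\nu}g_\mu)=i\kappa\,G(g).\tag{9}$$

Now take $A=\pm X_\nu$. By the same reasoning $\omega(X_\nu g_\mu)/G(g)$ is constant. It vanishes at $g^0$, again by conservation of $S^z_{\rm tot}$. The same is true for $Y_\nu$, so

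$$\omega(X_\nu g_\mu)=\omega(Y_\nu g_\mu)=0.\tag{10}$$

By linearity, (9) and (10) hold for all matrices $g$. Inserting (6) and (10) into (9) leaves $G(Zg)=2i\kappa G(g)$. Since $Z-2i\kappa$ is invertible, this forces $G=0$, a contradiction. As the lattice is connected, the numbers $\omega(Z_\mu)$ are either all zero or all nonzero.

It remains to exclude the first case. Write $Z_I=\prod_{\mu\in I}Z_\mu$, and suppose that $\omega(Z_I)=0$ whenever $|I|\le r$, for some $r\ge1$. Fix $I$ with $|I|=r$, and pick $\mu\in I$. The vector $Z_I\xi$ satisfies the hypotheses of the Lemma, and $\langle\Phi|Z_\mu Z_I|\xi\rangle=0$. By what we have just shown, $\omega(Z_\nu Z_I)=0$ for every $\nu$.

By induction $\omega$ vanishes on all diagonal operators, including the projector on the Néel state. So $\Phi$ or $\xi$ has zero Néel amplitude. This is impossible for a nonzero element of $\mathcal L$, whose polynomial cannot vanish at the origin. The Lemma is proved.

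We can now derive (i). Put $p(u)=\langle u^MV\rangle$, so that $P=Np-up'$. Here $p(0)=w>0$ is the probability of the Néel configuration. By (a), $p$ has no zero in $|u|<1$.

Reversing all spins sends $M$ to $N-M$ and $V$ to $e^{-i\theta_{\rm cl}}\bar V$. The phase comes from $\sum_j\epsilon_jx_j=\frac L2\sum_a[(-1)^a-d_a]$ and (3). Hence $p(u)=e^{-i\theta_{\rm cl}}u^N\,\overline{p(1/\bar u)}$, and all $N$ zeros of $p$ lie on the unit circle:

$$p(u)=w\prod_{k=1}^N(1+ue^{i\phi_k}),\qquad P(u)=p(u)\sum_{k=1}^N\frac1{1+ue^{i\phi_k}} .\tag{11}$$

For $|u|\le1$ each term of the sum has real part at least $\frac12$. So on the closed disc $P$ can vanish only at a zero of $p$. At such a zero, $M=\frac14\sum_\mu(1-Z_\mu)$ gives

$$P(u)=-up'(u)=\tfrac14\sum_\mu\langle\Phi|Z_\mu|\xi\rangle,\qquad \xi=u^MV\Phi .$$

The Lemma says that this is nonzero when $J'>0$. *All the zeros of $p$ are therefore simple*, and (4) is well defined and analytic. It is also continuous at any point of the edge $J'=0$ where $z\ne0$.

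Spin reversal also gives $\langle MV\rangle=e^{-i\theta_{\rm cl}}\overline{P(1)}$. Adding $P(1)$ to both sides, we find

$$z=\frac{2|P(1)|}{N}\cos\frac{\theta_L}{2}.\tag{12}$$

At a corner, $\Phi$ is a product of dimers whose two ends have the same $x_j$. Thus $V\Phi=\Phi$, and $|z|=1$ there. This completes (i).

For (ii), note that $P(u)>0$ on $[0,1]$ at the corners, so $\theta_L=\theta_{\rm cl}$ there. The reflection $n\to-n$ sends $\gamma$ to $-\gamma$ and $V$ to $\bar V$. It follows that

$$\theta_L(-\gamma,J')=4\pi Sn_l-\theta_L(\gamma,J'),\tag{13}$$

and in particular $\theta_L=2\pi Sn_l$ at $\gamma=0$.

For large $S$, take $\phi_k\in(-\pi,\pi]$. Equation (11) gives $\theta_L-\theta_{\rm cl}=\sum_k\phi_k+O(1)$. The coefficients of $p$ have absolute sum at most $1$, and the two extreme ones have modulus $w$. The Erdős–Turán theorem [15] then says that the number of zeros in any sector differs from its uniform share by at most $16\sqrt{N\ln(1/w)}$. Hence $\sum_k\phi_k=O(\sqrt{N\ln(1/w)})$.

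To bound $w$, compare the ground state energy with that of the Néel state. This gives $\sum J_{jk}\langle({\bf S}_j+{\bf S}_k)^2\rangle\le2S\sum J_{jk}$. At fixed $L$, therefore, $\langle(m_j-m_k)^2\rangle=O(S)$ for all pairs of sites. Each $m_j$ is uniformly distributed, since $\Phi$ is a singlet. By Chebyshev's inequality, $M\le CS^{3/4}$ with probability at least $cS^{-1/4}$, for constants $c,C>0$.

The zeros of $\langle u^M\rangle$ also lie on the unit circle, so $M=m$ has probability at most $\binom Nm w$. Thus $\ln(1/w)=O(S^{3/4}\ln S)$, and $\theta_L-\theta_{\rm cl}=o(S)$. This limit is taken at fixed $L$, where it is inherited from our choice of $x_j$. It does not locate the transitions of the infinite ladder.

For (iii) we use the variational argument of Ref. [6]. In a singlet, $\langle{\bf S}_j\times{\bf S}_k\rangle=0$, and the $xy$ part of $\langle{\bf S}_j\cdot{\bf S}_k\rangle$ is two thirds of the whole. With (3), this gives

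$$\Delta_L(1-z^2)\le\langle V^\dagger HV\rangle-\langle H\rangle\le\frac13\Big(\frac{2\pi}L\Big)^2S(S+1)\,W=\frac BL .\tag{14}$$

Since $|P(1)|\le\langle N-M\rangle=N/2$, Eq. (12) gives $|z|\le|\cos(\theta_L/2)|$, and (5) follows.

If $z=0$, let $\chi$ be the lowest-energy component of $V\Phi$. Its excitation energy is at most $B/L$. It lies in $\mathcal L$, being a limit of multiples of $e^{-\tau H}V\Phi$. By the Lemma it overlaps $\sum_\mu Z_\mu\Phi$. That vector is the staggered magnetization acting on a singlet, so it has spin 1. The energy level of $\chi$ therefore contains a triplet.

To obtain (iv), fix an integer $1\le k\le Sn_l$. Let $\Gamma_k$ be the closure of the set where $J'>0$ and $\theta_L=(2k-1)\pi$. In the left half of the rectangle, take any path from the corner $(-1,0)$ to the line $\gamma=0$, $J'>0$. If it avoided the closed set $\Gamma_k$, we could push it slightly into $J'>0$ and still avoid $\Gamma_k$. But $\theta_L$ would then go continuously from near $0$ to $2\pi Sn_l$ without taking the value $(2k-1)\pi$.

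So $\Gamma_k$ blocks all such paths. By planar duality it contains a connected set joining the bottom edge to the left wall or to the top edge. This set contains an arc, because the zero set of the analytic function $z$ is a finite graph in the rectangle.

Equation (13) supplies the mirror images of these arcs. When $Sn_l$ is not an integer, the line $\gamma=0$ is one more. That makes $2Sn_l$ arcs in all. They cannot meet for $J'>0$, since $\theta_L$ takes different values on them.

For even $n_l$, an isolated rung has a unique ground state and a gap. Weak coupling between such units preserves a gap uniformly in $L$ [16]. For a large fixed $T$ and all large $L$, (14) then gives $z\ne0$ on the top edge. The arcs must end on the walls, and the proof is complete.

Let us see what this says for two legs. At $\gamma=-1$ the ladder is a single snake with alternating couplings $2J$ and $J'$. When $J'=2J$ the points $x_j$ are equally spaced along the snake, and reflection through one of its sites makes $P(u)$ real. So $\theta_L=2\pi S$ exactly at that point.

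For $S=\frac12$ there are two curves, and the uniform snakes on the two walls lie on the level sets $\theta_L=\pi$ and $3\pi$. For $S=1$ there are four curves, and each wall has a zero of $z$ on either side of the uniform snake.

On the edge $J'=0$ the ground state factorizes, and $|z|$ is the $n_l$-th power of its value for one chain. The curves can therefore start only at zeros of the single-chain twist. In Ref. [3] this had to be imposed by hand, since (2) starts the spin-$\frac12$ curves at $\gamma=\pm\frac12$. The zeros of $p$ are $n_l$-fold on this edge, which shows that the Lemma does need connectivity.

Larger ladders show what a $Z_2$ index misses. For four legs and $S=\frac12$, $z$ has the same sign in the dimer limit and in the rung-singlet limit. Yet $\theta_L$ climbs from $0$ to about $4\pi$ along the honeycomb wall, so $z$ has at least two distinct zeros there. For four legs and $S=1$ it has at least four, the number predicted in Ref. [3].

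The argument also covers a single chain, which is connected for $|\gamma|<1$. There it gives at least $2S$ distinct zeros.

It covers the order parameter of Refs. [5,7] as well. That corresponds to $d_a=0$, with $\theta_{\rm cl}$ replaced by $2\pi Sn_l$ in (4). At the corners $p$ is then a power of $\sum_{m=0}^{2S}(ue^{\pm2\pi i/L})^m$, up to normalization. For $L>2S+1$ this gives $\arg p(1)=\pm\pi Sn_l$. By (11) the corner values of $\theta_L$ lie strictly within $\pi$ of $0$ and $4\pi Sn_l$, so the count is unchanged.

What survives as $L\to\infty$? Call a point gapped if $\Delta_L$ is bounded below on some neighborhood of it, uniformly for large $L$. Call it critical otherwise. By (5), $\theta_L$ comes within $O(L^{-1/2})$ of a multiple of $2\pi$ at gapped points, so every limit point of our arcs is critical. A sequence of arcs in a compact rectangle has a subsequence converging to a connected set.

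*For every $S$ and every even $n_l$, the infinite ladder thus has a connected critical set joining $J'=0$ to the wall $\gamma=-1$, together with its mirror image.*

We have not shown that different arcs have different limits. For a chain of integer spin, that would mean keeping the two central zeros away from $\gamma=0$. This is close to Haldane's conjecture, which to our knowledge remains open for $S>1$. Nor have we excluded additional curves, or derived critical exponents.

In short, every finite staggered ladder has an exact $\theta$ angle. It agrees with the sigma model at the corners, on the unstaggered line and at the uniform snake. It produces all $2Sn_l$ predicted curves, keeps them disjoint, and places a soft triplet on each. A lower bound on their separation that is uniform in $L$ is the natural next step.

*Note on ferromagnetic rungs.* Ref. [3] also proposes $2Sn_l$ lines for $J'<0$, with every leg staggered as $J[1+(-1)^n\gamma]$. Our proof applies with $\epsilon_j=(-1)^{n+1}$, $d_a=\gamma$ and $f=1$.

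The rungs now lie within a sublattice, as Ref. [10] allows. On them $h_{\mu\nu}$ is the swap operator and enters (6) with weight $|J'|$. The symbol of $1+\lambda h$ is (7) with $y_2$ and $y_2'$ exchanged. The sign of $Y_\mu Y_\nu$ changes, which does not matter because of (10).

On the walls the ladder falls apart into singlet clusters with $V\Phi=\Phi$. So $\theta_L$ equals $0$ along one wall and $4\pi Sn_l$ along the other. Every line of constant $J'<0$ therefore contains at least $2Sn_l$ distinct zeros of $z$, each with a triplet at excitation energy at most $B/L$.

---

[1] F. D. M. Haldane, Phys. Lett. **93A**, 464 (1983).

[2] I. Affleck and F. D. M. Haldane, Phys. Rev. B **36**, 5291 (1987).

[3] M. A. Martín-Delgado, R. Shankar and G. Sierra, Phys. Rev. Lett. **77**, 3443 (1996); cond-mat/9605035.

[4] M. A. Martín-Delgado, J. Dukelsky and G. Sierra, Phys. Lett. A **250**, 430 (1998); V. N. Kotov, J. Oitmaa and W. Zheng, cond-mat/9812330; Y.-J. Wang and A. A. Nersesyan, Nucl. Phys. B **583**, 671 (2000); J. Almeida, M. A. Martín-Delgado and G. Sierra, arXiv:0707.4452.

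[5] M. Nakamura and S. Todo, Phys. Rev. Lett. **89**, 077204 (2002).

[6] E. Lieb, T. Schultz and D. Mattis, Ann. Phys. **16**, 407 (1961); I. Affleck and E. H. Lieb, Lett. Math. Phys. **12**, 57 (1986).

[7] J. Almeida, M. A. Martín-Delgado and G. Sierra, arXiv:0802.0576.

[8] H. Tasaki, Phys. Rev. Lett. **121**, 140604 (2018); **134**, 076602 (2025); arXiv:2609.34119; Y. Ogata, Commun. Math. Phys. **374**, 705 (2020).

[9] OpenAI, *The periodic spin-one Haldane gap*, preprint (2026); S. Lu, arXiv:2611.11049.

[10] E. Lieb and D. Mattis, J. Math. Phys. **3**, 749 (1962).

[11] This device goes back to R. B. Griffiths, J. Math. Phys. **10**, 1559 (1969).

[12] T. Asano, J. Phys. Soc. Jpn. **29**, 350 (1970); M. Suzuki and M. E. Fisher, J. Math. Phys. **12**, 235 (1971).

[13] B. Wong, S. Bravyi, D. Gosset and Y. Liu, *Lee-Yang tensors and Hamiltonian complexity*, preprint (2026); C. Rayudu and J. Takahashi, arXiv:2607.10765; S. Bravyi, D. Gosset, Y. Liu and B. Wong, arXiv:2607.14401.

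[14] H. Nishimori and R. B. Griffiths, J. Math. Phys. **24**, 2637 (1983); A. Sinclair and P. Srivastava, Commun. Math. Phys. **329**, 827 (2014). Counting simple zeros by the phase of an auxiliary polynomial, as in (4), is the classical Hermite–Biehler construction.

[15] P. Erdős and P. Turán, Ann. Math. **51**, 105 (1950).

[16] D. A. Yarotsky, Commun. Math. Phys. **261**, 799 (2006).
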